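\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title[A short proof of $C_p$ estimates]{A short proof of $C_p$ estimates for rough homogeneous singular integrals and sparse forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canto, Li, Roncal and Tapiola proved that rough homogeneous singular integrals satisfy
\[
  \|T_\Omega f\|_{L^p(w)} \le C \|Mf\|_{L^p(w)}
\]
whenever $0<p<\infty$ and $w\in C_q$ with $q>\max\{1,p\}$, with an explicit dependence of $C$ on $[w]_{C_q}$. We give a short proof of this theorem. Instead of summing the overlapping tails produced by the $C_q$ condition, we enlarge each cube until its tail is comparable to its weighted measure, and then argue as for $A_\infty$ weights. The proof improves the dependence on the weight to $([w]_{C_q}+1)^2$ for every $p$. For Calder\'on--Zygmund operators it gives the linear dependence conjectured by Canto.
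\end{abstract}

\maketitle

\section{Introduction}

The Coifman--Fefferman inequality
\begin{equation}\label{eq:CF}
  \|Tf\|_{L^p(w)} \le C\|Mf\|_{L^p(w)}
\end{equation}
controls a singular integral $T$ by the Hardy--Littlewood maximal operator $M$ (our notation is collected in Section~\ref{sec:notation}). For Calder\'on--Zygmund operators and $w\in A_\infty$ it goes back to \cite{CF}. Muckenhoupt \cite{Mu} found that, for the Hilbert transform and $p>1$, it forces $w$ to lie in the larger class $C_p$. This class is defined by requiring, for some $C,\theta>0$, that
\[
  w(E)\le C\Big(\frac{|E|}{|Q|}\Big)^{\theta}\int_{\R^n}(M1_Q)^p w
\]
whenever $E$ is a measurable subset of a cube $Q$. The last integral is called the \emph{tail} of $w$ at $Q$. Sawyer \cite{Sa} proved \eqref{eq:CF} for Calder\'on--Zygmund operators when $w\in C_q$ and $q>p>1$. His theorem was extended to sparse operators and to $p\le1$ by Cejas, Li, P\'erez and Rivera-R\'ios \cite{CLPR}, and it was quantified by Canto \cite{Ca}. Lerner \cite{Le} studied the weak type version. Recently, Lerner and Ombrosi \cite{LO} reached $q=p>1$ and thereby settled a conjecture of Muckenhoupt. The central difficulty in this subject is that the tails of different cubes overlap, even when the cubes do not.

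Here we are concerned with the \emph{rough homogeneous singular integrals}
\[
  T_\Omega f(x)\coloneqq \mathrm{p.v.}\int_{\R^n}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy,
  \qquad \Omega\in L^\infty(\Sb^{n-1}),\quad \int_{\Sb^{n-1}}\Omega\,d\sigma=0.
\]
For these, \eqref{eq:CF} was proved for $w\in A_\infty$ by Li, P\'erez, Rivera-R\'ios and Roncal \cite{LPRR}. The main theorem of Canto, Li, Roncal and Tapiola \cite{CLRT} extends it to $w\in C_q$, $q>\max\{1,p\}$, with a constant $C_{n,p,q}\|\Omega\|_{L^\infty}$ times
\begin{equation}\label{eq:old}
  \begin{cases}
    ([w]_{C_q}+1)^{3}\log([w]_{C_q}+e) & \text{if } p>1,\\
    ([w]_{C_q}+1)^{1+2/p}\log^{1/p}([w]_{C_q}+e) & \text{if } 0<p\le1.
  \end{cases}
\end{equation}
We give a short proof of that theorem in the following form, which implies both cases of \eqref{eq:old}.

\begin{theorem}\label{thm:main}
Let $T_\Omega$ be as above, $0<p<\infty$, $\max\{1,p\}<q<\infty$ and $w\in C_q$. Then
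\[
  \|T_\Omega f\|_{L^p(w)}\le C_{n,p,q}\big([w]_{C_q}+1\big)^2\|\Omega\|_{L^\infty}\|Mf\|_{L^p(w)}.
\]
\end{theorem}

The admissible functions $f$ are described in Subsection~\ref{sec:maximal}. As in \cite{CLRT}, the constant $C_{n,p,q}$ blows up when $q$ decreases to $\max\{1,p\}$, and the operator enters through the unweighted sparse bound of Conde-Alonso, Culiuc, Di Plinio and Ou.

\begin{theorem}[{\cite[Theorem A]{CCDO}}]\label{thm:CCDO}
For $1<s<\infty$ and bounded compactly supported $f$ and $h$,
\[
  \Big|\int_{\R^n}(T_\Omega f)\,h\Big|\le c_n\, s'\,\|\Omega\|_{L^\infty}\sup_{\Sc}\sum_{Q\in\Sc}\av{|f|}_Q\av{|h|}_{s,Q}|Q|,
\]
where $\Sc$ ranges over the sparse collections of cubes.
\end{theorem}

The work therefore lies in the following estimates for sparse forms. They too improve their counterparts in \cite{CLRT}. The constant $B=B(n,q)$ is the one in Theorem~\ref{thm:RH} below.

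\begin{theorem}\label{thm:sparse}
Let $p$, $q$ and $w$ be as in Theorem~\ref{thm:main}, let $\Sc$ be sparse, and let $s>1$ satisfy $s'\ge 2qB([w]_{C_q}+1)$.
\begin{enumerate}
  \item[I)] If $p>1$, then
  \[
    \sum_{Q\in\Sc}\av{|f|}_Q\av{|g|w}_{s,Q}|Q|\le C_{n,p,q}\big([w]_{C_q}+1\big)\|Mf\|_{L^p(w)}\|g\|_{L^{p'}(w)}.
  \]
  \item[II)] If $0<p\le1$, then
  \[
    \sum_{Q\in\Sc}\av{|f|}_Q^p\av{w}_{s,Q}|Q|\le C_{n,p,q}\big([w]_{C_q}+1\big)\|Mf\|_{L^p(w)}^p.
  \]
\end{enumerate}
\end{theorem}

Because these bounds are linear in $[w]_{C_q}+1$, they also remove the logarithm from the quantitative Sawyer theorem of \cite{Ca}. For $p>1$ the next statement is the conjecture posed in the introduction of that paper. We do not know of an earlier proof.

\begin{corollary}\label{cor:CZ}
Let $p$, $q$ and $w$ be as in Theorem~\ref{thm:main}, and let $T^*$ be the maximal truncation of a Calder\'on--Zygmund operator. For compactly supported $f\in L^1(\R^n)$,
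\[
  \|T^*f\|_{L^p(w)}\le C_{n,p,q,T}\big([w]_{C_q}+1\big)\|Mf\|_{L^p(w)}.
\]
\end{corollary}

The idea is to avoid summing tails. Fix $t$ between $\max\{1,p\}$ and $q$. Among the dilates $R=Q,3Q,9Q,\dots$ of a cube $Q$, let $Q^*$ be one that maximizes $w(R)/|R|^t$. Then the tail at $Q^*$ is comparable to $w(Q^*)$, so on $Q^*$ the $C_q$ condition is an $A_\infty$ condition. Moreover, the tail at $Q$ is at most a multiple of $(|Q|/|Q^*|)^t w(Q^*)$, and this small factor pays for moving the term of the sparse form from $Q$ to $Q^*$. What remains is Carleson embedding.

We share two inputs with \cite{CLRT}: Theorem~\ref{thm:CCDO}, which involves no weight, and the reverse H\"older inequality of \cite{Ca}, which involves one cube at a time. To sum the tails, \cite{CLRT} uses in addition Whitney decompositions, the quantitative form \cite[Lemma 5.8]{Ca} of Sawyer's estimate for Marcinkiewicz integrals, exponential integrability of vector-valued maximal functions, and successive splittings of the sparse collection. For $p<1$ it also proves a second sparse domination theorem. None of these is needed here, and the last one is replaced by Jensen's inequality. The main theorem of \cite{LO} concerns sparse operators (the case $s=1$) and $p>1$. It is proved by telescoping, entropy estimates, changes of dyadic grid and absorption. We need none of these either, but our argument does not reach their endpoint $q=p$.

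Several ingredients have precedents. Enlarging a cube until it is doubling is standard in non-homogeneous analysis, see Tolsa \cite{To}. Buckley \cite[Chapter 7]{Bu} observed that a $C_p$ weight with a small doubling constant is in $A_\infty$. In \cite{LO}, intervals whose tail is comparable to their weighted measure form an easy case, the telescoping transfers other terms to such intervals, and maximal averages similar to our numbers $m_Q$ are used. Deriving a weighted Carleson condition from the Fujii--Wilson constant follows Hyt\"onen and P\'erez \cite{HP}. Our initial use of the H\"older and reverse H\"older inequalities is that of \cite[Section 4]{CLRT} with other exponents. Testing against a negative power of a maximal function is familiar from extrapolation theory \cite{CMP}.

Section~\ref{sec:notation} fixes notation and lists the known facts that we use. Section~\ref{sec:doubling} constructs the cubes $Q^*$ and proves an embedding for them. The results stated above are proved in Section~\ref{sec:proofs}.

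\section{Notation and definitions}\label{sec:notation}

Our conventions are as follows.
\begin{enumerate}
  \item[$\bullet$] Cubes have sides parallel to the axes, and $\lambda Q$ is the concentric dilate of $Q$ by the factor $\lambda$. The conjugate exponent of $s>1$ is $s'=s/(s-1)$.

  \item[$\bullet$] Weights are non-negative, locally integrable and not almost everywhere zero. We write $w(E)=\int_E w$ and, for $f\ge0$,
  \[
    \av{f}_Q\coloneqq\frac1{|Q|}\int_Q f,\qquad
    \av{f}_{s,Q}\coloneqq\av{f^s}_Q^{1/s},\qquad
    \av{f}^w_Q\coloneqq\frac1{w(Q)}\int_Q fw.
  \]

  \item[$\bullet$] A collection $\Sc$ of cubes is \emph{sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\Sc$, with $|E_Q|\ge\eta|Q|$. Here $\eta>0$ is a fixed dimensional constant, small enough for the sparse bounds that we quote. Its value only affects constants. The cubes need not be dyadic.

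  \item[$\bullet$] $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $n$, $p$, $q$ and on auxiliary exponents that will be chosen in terms of $p$ and $q$.
\end{enumerate}

\subsection{$C_q$ weights and their tails}

Fix $1<q<\infty$ and $w\in C_q$, and put
\[
  \tau(Q)\coloneqq\int_{\R^n}(M1_Q)^q w,\qquad
  [w]_{C_q}\coloneqq\sup_Q\frac1{\tau(Q)}\int_Q M(1_Qw),\qquad
  K\coloneqq[w]_{C_q}+1,
\]
with $[w]_{C_q}=0$ if the tails are infinite. This characteristic was introduced in \cite{Ca}, and it is finite exactly when $w\in C_q$.

\begin{theorem}[{\cite[Theorem 1.1]{Ca}}]\label{thm:RH}
There is $B=B(n,q)\ge1$ such that, with $\delta=1/(BK)$, every cube $Q$ satisfies
\[
  \av{w}_{1+\delta,Q}\le 4\,\tau(Q)/|Q|.
\]
\end{theorem}

If $k\ge2$, a cube that meets both $Q$ and the complement of $3^{k-1}Q$ has measure at least $|3^{k-2}Q|$. Hence $M1_Q\le 9^n3^{-kn}$ outside $3^{k-1}Q$. Since also $1_Q\le M1_Q\le1$, we get
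\begin{equation}\label{eq:tail}
  w(Q)\le\tau(Q)\le 9^{nq}\sum_{k=0}^\infty 3^{-knq}\,w(3^kQ).
\end{equation}

\subsection{Maximal functions and singular integrals}\label{sec:maximal}

For locally integrable $f$ we set $Mf(x)\coloneqq\sup_{Q\ni x}\av{|f|}_Q$. We use Vitali's covering lemma in its finite form: a finite family of cubes has a pairwise disjoint subfamily such that each cube of the family lies in the triple of a selected cube. The weak type $(1,1)$ of $M$ gives Kolmogorov's inequality $\int_P M(1_Pf)^\beta\lesssim\av{|f|}_P^\beta|P|$ for $0<\beta<1$. Thus, for a sparse collection $\Sc$ and any cube $P$,
\begin{equation}\label{eq:kolmogorov}
  \sum_{Q\in\Sc,\ Q\subset P}\av{|f|}_Q^\beta|Q|
  \le\frac1\eta\sum_{Q\in\Sc,\ Q\subset P}\int_{E_Q}M(1_Pf)^\beta
  \lesssim\av{|f|}_P^\beta|P|.
\end{equation}

In Theorem~\ref{thm:main}, $f$ may be any function with $\int_{\R^n}|f(y)|(1+|y|)^{-n}dy<\infty$, in particular any $f\in L^u(\R^n)$ with $1\le u<\infty$. On a ball $U$, the function $T_\Omega f$ is then the sum of an absolutely convergent integral and of $T_\Omega(1_{2U}f)$, which is defined because $T_\Omega$ is of weak type $(1,1)$ \cite{Se}. The truncations $f_N=f1_{\{|f|\le N,\,|x|\le N\}}$ satisfy $Mf_N\le Mf$, and $T_\Omega f_N\to T_\Omega f$ locally in measure. By Fatou's lemma it is enough to treat bounded compactly supported $f$.

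A \emph{Calder\'on--Zygmund operator} is an $L^2$-bounded operator $T$ whose kernel satisfies the standard size and H\"older estimates. Its maximal truncation is $T^*f(x)=\sup_{\rho>0}|T(f1_{\{|\cdot-x|>\rho\}})(x)|$. For each compactly supported $f\in L^1(\R^n)$ there are sparse collections $\Sc_1,\dots,\Sc_{3^n}$ with
\begin{equation}\label{eq:pointwise}
  T^*f\le C_{n,T}\sum_{j=1}^{3^n}\sum_{Q\in\Sc_j}\av{|f|}_Q1_Q\quad\text{a.e.},
\end{equation}
see \cite{La,HRT} or \cite[Theorem 2.2]{Le}. This is needed only for Corollary~\ref{cor:CZ}.

\section{Doubling cube estimates}\label{sec:doubling}

We begin with the construction of the enlarged cubes. It does not use the $C_q$ condition.

\begin{lemma}\label{lem:dilate}
Let $0<p<t<q$, and suppose that $0<\|Mf\|_{L^p(w)}<\infty$ for some $f$. There is $D=D(n,q,t)$ such that every cube $Q$ lies in a cube $Q^*$ with $w(Q^*)>0$ and
\begin{align}
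  \tau(Q)&\le D\Big(\frac{|Q|}{|Q^*|}\Big)^t w(Q^*),\label{eq:gain}\\
  \tau(3Q^*)&\le D\,w(Q^*).\label{eq:doubling}
\end{align}
\end{lemma}

\begin{proof}
Since $\av{|f|}_{3^kQ}^p\,w(3^kQ)\le\|Mf\|_{L^p(w)}^p$ and $f$ is not almost everywhere zero, we have $w(3^kQ)=O(3^{knp})$ as $k\to\infty$. The sequence $3^{-knt}w(3^kQ)$, $k\ge0$, therefore tends to zero. It is not identically zero, so it attains a positive maximum at some index $j$. Put $Q^*\coloneqq3^jQ$. Then $w(3^kQ)\le3^{(k-j)nt}w(Q^*)$ for all $k\ge0$, and \eqref{eq:tail} gives, for every $i\ge0$,
\[
  \tau(3^iQ)\le 9^{nq}\sum_{k=0}^\infty3^{-knq}\,3^{(i+k-j)nt}w(Q^*)
  =\frac{9^{nq}}{1-3^{-n(q-t)}}\,3^{(i-j)nt}\,w(Q^*).
\]
The choices $i=0$ and $i=j+1$ give \eqref{eq:gain} and \eqref{eq:doubling}.
\end{proof}

The cubes $Q^*$ do not belong to a common dyadic grid, so we record the classical Carleson embedding for arbitrary cubes. In the next two statements, $(R_i)_{i\in I}$ is a finite family of cubes, possibly with repetitions, and $a_i,b_i$ are non-negative numbers.

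\begin{lemma}\label{lem:embedding}
Let $v$ be a weight. If $\sum_{i\colon R_i\subset3R_j}a_i\le A\,v(R_j)$ for every $j\in I$, then
\[
  \sum_{i\in I}a_ib_i\le A\int_{\R^n}\max_{i\in I}\big(b_i1_{R_i}\big)\,v.
\]
\end{lemma}

\begin{proof}
Given $\lambda>0$, apply Vitali's lemma to the cubes $R_i$ with $b_i>\lambda$, and let $J$ index the selected cubes. Then
\[
  \sum_{i\colon b_i>\lambda}a_i\le\sum_{j\in J}\ \sum_{i\colon R_i\subset3R_j}a_i
  \le A\sum_{j\in J}v(R_j)\le A\,v\big(\{\max_i b_i1_{R_i}>\lambda\}\big).
\]
Now integrate over $\lambda\in(0,\infty)$.
\end{proof}

Two applications of this lemma turn an unweighted Carleson condition into a weighted embedding, provided that the cubes satisfy \eqref{eq:doubling}.

\begin{corollary}\label{cor:embedding}
Suppose that $\tau(3R_i)\le D\,w(R_i)$ for all $i\in I$, and that $\sum_{i\colon R_i\subset P}a_i\le A|P|$ for every cube $P$. Then
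\[
  \sum_{i\in I}a_i\av{w}_{R_i}b_i\le 3^nADK\int_{\R^n}\max_{i\in I}\big(b_i1_{R_i}\big)\,w.
\]
\end{corollary}

\begin{proof}
Fix $j\in I$ and put $P=3R_j$. Apply Lemma~\ref{lem:embedding} to the cubes $R_i\subset P$, with $v=1$, with the constant $3^nA$, and with $\av{w}_{R_i}$ in place of $b_i$. Together with the definition of $[w]_{C_q}$, this gives
\[
  \sum_{i\colon R_i\subset 3R_j}a_i\av{w}_{R_i}\le3^nA\int_P M(1_Pw)\le3^nAK\,\tau(P)\le3^nADK\,w(R_j).
\]
Hence Lemma~\ref{lem:embedding} applies with $v=w$ and with $a_i\av{w}_{R_i}$ in place of $a_i$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sparse}}\label{sec:proofs}

We first derive the operator bounds from Theorem~\ref{thm:sparse}, and then prove that theorem. Throughout, we may assume that $0<\|Mf\|_{L^p(w)}<\infty$, since otherwise the claims are trivial.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:CZ}]
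Let $f$ be bounded and compactly supported, and define $s$ by $s'=2qBK$. For a measurable $h\ge0$, apply Theorem~\ref{thm:CCDO} to $\min\{h,N\}1_{\{|x|\le N\}}$ multiplied by a suitable unimodular function, and let $N\to\infty$. We obtain
\begin{equation}\label{eq:tested}
  \int_{\R^n}|T_\Omega f|\,h\lesssim K\|\Omega\|_{L^\infty}\sup_\Sc\sum_{Q\in\Sc}\av{|f|}_Q\av{h}_{s,Q}|Q|,
\end{equation}
where cubes with $\av{|f|}_Q=0$ are omitted.

If $p>1$, take $h=gw$ with $g\ge0$ and $\|g\|_{L^{p'}(w)}=1$. Theorem~\ref{thm:main} follows from part I) of Theorem~\ref{thm:sparse} and duality.

If $p\le1$, take $h=(Mf)^{p-1}w$. On $Q$ we have $h\le\av{|f|}_Q^{p-1}w$, so that
\[
  \av{|f|}_Q\av{h}_{s,Q}\le\av{|f|}_Q^p\av{w}_{s,Q}.
\]
By \eqref{eq:tested} and part II) of Theorem~\ref{thm:sparse}, $\int|T_\Omega f|\,h\lesssim K^2\|\Omega\|_{L^\infty}\|Mf\|_{L^p(w)}^p$. Jensen's inequality for the probability measure $d\mu=\|Mf\|_{L^p(w)}^{-p}(Mf)^pw\,dx$ now gives
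\[
  \frac{\|T_\Omega f\|_{L^p(w)}}{\|Mf\|_{L^p(w)}}
  =\bigg(\int_{\R^n}\Big(\frac{|T_\Omega f|}{Mf}\Big)^p d\mu\bigg)^{1/p}
  \le\int_{\R^n}\frac{|T_\Omega f|}{Mf}\,d\mu\lesssim K^2\|\Omega\|_{L^\infty}.
\]

Finally, by \eqref{eq:pointwise} and $\av{h}_Q\le\av{h}_{s,Q}$, inequality \eqref{eq:tested} holds for $T^*f$ and compactly supported $f\in L^1(\R^n)$, with $C_{n,T}$ in place of $K\|\Omega\|_{L^\infty}$. The same two choices of $h$ prove Corollary~\ref{cor:CZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We treat both parts together, putting $\gamma\coloneqq\min\{1,p\}$ and, in part II), $g\coloneqq1$. We may assume that $\Sc$ is finite, that $f,g\ge0$ and, in part I), that $g\in L^{p'}(w)$. Choose $r$ and then $\eps$, depending only on $p$ and $q$, so that
\[
  \max\{1,p\}<r<q,\qquad 0<\eps<\gamma,\qquad t\coloneqq r(1+\eps)<q.
\]
For $Q\in\Sc$, let $Q^*$ be the cube given by Lemma~\ref{lem:dilate}, and set
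\[
  m_Q\coloneqq\inf_{Q^*}Mf,\qquad
  g_Q\coloneqq\big(\av{g^{r'}}^w_{Q^*}\big)^{1/r'},\qquad
  a_Q\coloneqq\Big(\frac{\av{f}_Q}{m_Q}\Big)^{\gamma-\eps}|Q|.
\]
Here $m_Q>0$ because $f$ is not almost everywhere zero, and $m_Q<\infty$ because $w(Q^*)>0$ and $Mf\in L^p(w)$.

\smallskip
\emph{Step 1: moving each term to $Q^*$.}
Let $\delta=1/(BK)$. Our assumption on $s$ gives $s'\ge r(1+1/\delta)$, that is, $\frac1s\ge\frac1{r'}+\frac1{r(1+\delta)}$. We apply H\"older's inequality to $gw=(gw^{1/r'})\,w^{1/r}$, then Theorem~\ref{thm:RH}, and then \eqref{eq:gain}:
\begin{align*}
  \av{gw}_{s,Q}|Q|
  \le\av{g^{r'}w}_Q^{1/r'}\av{w}_{1+\delta,Q}^{1/r}\,|Q|
  &\lesssim\Big(\int_{Q^*} g^{r'}w\Big)^{1/r'}\tau(Q)^{1/r}\\
  &\lesssim g_Q\Big(\frac{|Q|}{|Q^*|}\Big)^{1+\eps}w(Q^*)
  =g_Q\Big(\frac{|Q|}{|Q^*|}\Big)^{\eps}|Q|\,\av{w}_{Q^*}.
\end{align*}
We multiply by $\av{f}_Q^\gamma=\av{f}_Q^{\gamma-\eps}\av{f}_Q^{\eps}$. Since $\av{f}_Q\,|Q|/|Q^*|\le\av{f}_{Q^*}\le m_Q$, the result is
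\begin{equation}\label{eq:term}
  \av{f}_Q^\gamma\av{gw}_{s,Q}|Q|\lesssim a_Q\,\av{w}_{Q^*}\,m_Q^\gamma\,g_Q.
\end{equation}

\smallskip
\emph{Step 2: summation.}
Let $P$ be a cube. If $Q^*\subset P$, then $Q\subset P$ and $m_Q\ge\av{f}_P$. So \eqref{eq:kolmogorov} with $\beta=\gamma-\eps\in(0,1)$ gives
\[
  \sum_{Q\in\Sc,\ Q^*\subset P}a_Q\le\av{f}_P^{-\beta}\sum_{Q\in\Sc,\ Q\subset P}\av{f}_Q^\beta|Q|\lesssim|P|.
\]
(If $\av{f}_P=0$, the left-hand side vanishes.) In view of \eqref{eq:doubling}, Corollary~\ref{cor:embedding} applies to the family $(Q^*)_{Q\in\Sc}$ with $b_Q=m_Q^\gamma g_Q$. Summing \eqref{eq:term} and using $m_Q\le Mf$ on $Q^*$, we get
\begin{equation}\label{eq:sum}
  \sum_{Q\in\Sc}\av{f}_Q^\gamma\av{gw}_{s,Q}|Q|\lesssim K\int_{\R^n}(Mf)^\gamma\,G\,w,
  \qquad G\coloneqq\max_{Q\in\Sc}g_Q1_{Q^*}.
\end{equation}
In part II) we have $G\le1$ and $\gamma=p$, so that part is proved.

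\smallskip
\emph{Step 3: the function $G$ in part I).}
We have $G^{r'}=\mathcal M(g^{r'})$, where
\[
  \mathcal M\varphi\coloneqq\max_{Q\in\Sc}\av{|\varphi|}^w_{Q^*}1_{Q^*}.
\]
By \eqref{eq:tail} and \eqref{eq:doubling}, $w(3Q^*)\le Dw(Q^*)$. Vitali's lemma therefore gives $w(\{\mathcal M\varphi>\lambda\})\le D\lambda^{-1}\|\varphi\|_{L^1(w)}$ for $\lambda>0$. Also, $\mathcal M$ has norm at most one on $L^\infty(w)$. Since $r>p$, we have $p'/r'>1$, and Marcinkiewicz interpolation bounds $\mathcal M$ on $L^{p'/r'}(w)$ with a constant depending only on $D$ and $p'/r'$. Thus $\|G\|_{L^{p'}(w)}\lesssim\|g\|_{L^{p'}(w)}$. Part I) follows by applying H\"older's inequality to \eqref{eq:sum}, where now $\gamma=1$.
\end{proof}

\end{document}
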